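\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\newpar}{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara.}\ }
\newenvironment{Theorem}{\textsc{Theorem.}}{\par\medskip}
\newenvironment{Proposition}{\textsc{Proposition.}}{\par\medskip}
\newenvironment{Lemma}{\textsc{Lemma.}}{\par\medskip}
\newenvironment{Proof}{\noindent\textsc{Proof:}}{\qed\par\medskip}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\jsigma}{j\sigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Gelfand--Naimark without Choice]{The separable Gelfand--Naimark theorems without Choice or absoluteness}
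\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof in ZF of both Gelfand--Naimark theorems for separable \cstar-algebras, and of the Spectral Mapping Theorem and continuous functional calculus for commuting normal elements. A single recursion, applied to the norm, produces pure states. It takes the place of the Hahn--Banach and Krein--Milman theorems. No absoluteness theorem and no spectral theory of Banach algebras is needed.
\end{abstract}

\maketitle

Blackadar and Farah \cite{BF} showed that the fundamental theorems on separable \cstar-algebras hold in ZF. A separable commutative \cstar-algebra is isomorphic to $C_0$ of its pure state space. Commuting normal elements of any \cstar-algebra satisfy the Spectral Mapping Theorem and have a continuous functional calculus. A separable \cstar-algebra has norming states, a faithful state, and a faithful representation on a separable Hilbert space. The purpose of this note is to derive these three results (Theorems \ref{T.comm}, \ref{T.calc} and \ref{T.rep}) directly from the \cstar-axioms.

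In \cite{BF}, states come from the spectral radius formula, the self-adjoint functional calculus and the Hahn--Banach extension theorem. Pure states then come from the separation and Krein--Milman theorems. These two, and the Spectral Mapping Theorem, are transferred from ZFC by absoluteness.

We obtain pure states at the outset, by differentiating the norm successively in the directions of a dense sequence (Lemma~\ref{L.main}). If the first direction is $1+h^2$, with $h$ self-adjoint of norm one, then the limit is a pure state equal to $1$ at $h^2$. Checking this takes two elementary norm estimates, and all the spectral theory we need follows from it. In particular we use neither the spectral radius formula nor the Gelfand--Mazur theorem, on which a countable version of the textbook argument with maximal ideals would rest.

The individual devices are classical, and are credited where they occur. In the last section, which the three theorems do not depend on, the same lemma gives the ordinary proofs of the separation and Krein--Milman theorems that are missing from \cite{BF}.

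\tableofcontents

\section{\cstar-Algebras}

\newpar\label{P.dense}
We work in ZF. A dense sequence in a metric space removes the need to choose approximations, since one can always take the first term that is close enough. Thus a separable space has a completion, Lipschitz maps from a countable dense subset into a complete space extend, and isometric images of separable complete spaces are closed. We use only the convergence of Cauchy sequences. This follows from the $\sigma$-completeness assumed in \cite{BF}, and by the same device is equivalent to it for separable spaces.

\newpar\label{P.background}
We take two facts of topology for granted, as does \cite{BF}.
\begin{enumerate}
\item[(i)] A countable product of compact real intervals is compact and metrizable (\cite{Loeb}, \cite[XII.11.6.9]{BReal}).
\item[(ii)] The Stone--Weierstrass theorem: if $X$ is compact and metrizable, every unital *-subalgebra of $C(X)$ that separates points is dense (\cite{BM}, \cite[XVIII.10.2.16]{BReal}).
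\end{enumerate}
The familiar proofs work in ZF. In (i), bisect each coordinate infinitely often, keeping the first half that has no finite subcover. In each of the two covering arguments for (ii), use all eligible functions instead of selecting one for each point.

\newpar
In a unital algebra we require $1\neq0$. A nonunital \cstar-algebra $A$ is the kernel of the canonical *-homomorphism $\omega\colon\tilde A\to\bbC$ on its unitization \cite[II.1.2]{BOp}, which is separable if $A$ is. Spectra are then computed in~$\tilde A$.

We write $A_\sa$ for the real space of self-adjoint elements. Since the involution is isometric, $\re x=(x+x^*)/2$ and $\im x=(x-x^*)/2i$ have norm at most $\|x\|$.

Call an element \emph{positive} if it equals $h^2$ for some $h\in A_\sa$. We will see in \ref{P.positive} that this agrees with the spectral definition. A \emph{state} is a linear functional of norm one that is positive, i.e., nonnegative on positive elements. The set of states is $\sfS(A)$. The set of its extreme points, the \emph{pure states}, is $\sfP(A)$, and it carries the weak*-topology.

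\section{Extreme Functionals}

\subsection{The recursion}

A real-valued function $p$ on a real vector space is \emph{sublinear} if $p(x+y)\leq p(x)+p(y)$ and $p(tx)=tp(x)$ for $t\geq0$.

\newpar\label{L.main}\begin{Lemma}
Let $x_0,x_1,\dots$ be a dense sequence in a real normed space~$E$, and let $p$ be sublinear on $E$, with $p\leq C\|\cdot\|$ for some constant $C$. Put $p_0=p$ and
\[
p_{n+1}(x)=\inf_{t\geq0}\bigl(p_n(x+tx_n)-tp_n(x_n)\bigr),\qquad
\varphi(x)=\inf_n p_n(x).
\]
Then $\varphi$ is an extreme point of the set of linear functionals dominated by $p$, and $\varphi(x_0)=p(x_0)$.
\end{Lemma}

\begin{Proof}
If $p_n$ is sublinear, then $-p_n(-x)\leq p_{n+1}(x)\leq p_n(x)$, and adding and rescaling the parameters $t$ shows that $p_{n+1}$ is sublinear. So $p_n(x)$ decreases and stays above $-p(-x)$. The limit $\varphi$ is therefore sublinear and $\varphi\leq p$. It is continuous, since $\varphi(x)-\varphi(y)\leq\varphi(x-y)\leq C\|x-y\|$.

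We have $\varphi(x_n)\leq p_n(x_n)$ and, taking $t=1$, $\varphi(-x_n)\leq-p_n(x_n)$. As $\varphi(x_n)+\varphi(-x_n)\geq0$, it follows that
\begin{equation}\label{eq.values}
\varphi(x_n)=p_n(x_n)=-\varphi(-x_n).
\end{equation}
By density $\varphi$ is odd, and an odd sublinear function is linear.

For extremality, let $\delta$ be linear with $\varphi\pm\delta\leq p$; then $\delta$ is continuous. Suppose that $\varphi\pm\delta\leq p_n$. By \eqref{eq.values} we get $\delta(x_n)=0$, so both functionals $\psi=\varphi\pm\delta$ satisfy
\[
\psi(x)=\psi(x+tx_n)-tp_n(x_n)\leq p_n(x+tx_n)-tp_n(x_n).
\]
Hence $\varphi\pm\delta\leq p_{n+1}$. By induction $\delta$ vanishes at every $x_n$, so $\delta=0$.
\end{Proof}

\newpar
The passage from $p_n$ to $p_{n+1}$ is the usual device for showing that minimal sublinear functionals are linear (see \cite[\S1]{Simons}). Its iteration is known in optimization as lexicographic differentiation \cite{Nesterov}. With Choice, the existence of such extreme functionals goes back to Bonsall \cite{Bonsall}.

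\subsection{Existence of pure states}

In this subsection $A$ is a unital \cstar-algebra.

\newpar\label{L.squares}\begin{Lemma}
Let $h\in A_\sa$.
\begin{enumerate}
\item[(i)] If $\|h\|\leq1$, then $1-h$ is positive.
\item[(ii)] If $\|h\|=1$, then $\|1-h^2\|\leq1$ and $\|1+h^2\|=2$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
(i) The binomial series for $\sqrt{1-t}$ has real, absolutely summable coefficients. Substitute $h$ for $t$.

(ii) Substituting $h^2$ instead, we get $k\in A_\sa$ commuting with $h$, with $k^2=1-h^2$. Then
\begin{gather*}
\|1-h^2\|=\|k\|^2\leq\|k+ih\|^2=\|k^2+h^2\|=1,\\
2=\|\im((1+ih)^2)\|\leq\|1+ih\|^2=\|1+h^2\|\leq2,
\end{gather*}
as required.
\end{Proof}

\newpar\label{P.states}
Let $\varphi$ be a positive functional on $A$. By (i) applied to $\pm h$, it is real on $A_\sa$ and satisfies $|\varphi(h)|\leq\varphi(1)\|h\|$ there. For any $x$ we have $|\varphi(x)|=\varphi(\re(\lambda x))$ for a suitable $\lambda$ of modulus one. Hence $\|\varphi\|=\varphi(1)$, and the states are the positive functionals with $\varphi(1)=1$.

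\newpar\label{P.pure}\begin{Proposition}
If $A$ is separable, there is a function assigning to each positive $a\in A$ a pure state $\varphi_a$ with $\varphi_a(a)=\|a\|$.
\end{Proposition}

\begin{Proof}
Fix a dense sequence in $A$, and let $x_1,x_2,\dots$ be the real parts of its terms. For positive $a$ of norm one, apply Lemma~\ref{L.main} with $E=A_\sa$, $p=\|\cdot\|$ and $x_0=1+a$. By Lemma~\ref{L.squares}, the resulting functional satisfies $\varphi(1)+\varphi(a)=2$, so $\varphi(1)=\varphi(a)=1$. For self-adjoint $h$ of norm one, the same lemma gives
\[
\varphi(h^2)=1-\varphi(1-h^2)\geq0.
\]
Thus the complex-linear extension $\varphi_a$ of $\varphi$ is a state. It is pure because every state is dominated by $p$ on $A_\sa$. For other $a\neq0$ put $\varphi_a=\varphi_{a/\|a\|}$, and put $\varphi_0=\varphi_1$.
\end{Proof}

\newpar\label{L.char}\begin{Lemma}
If $A$ is commutative, its pure states are exactly its \emph{characters}, the unital *-homomorphisms into $\bbC$.
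\end{Lemma}

\begin{Proof}
Let $\varphi$ be pure, and let $h\in A_\sa$ satisfy $\|h\|\leq1$ and $\varphi(h)=0$. The elements $1\pm h$ are positive, and products of positive elements are positive by commutativity. So both functionals $x\mapsto\varphi(x)\pm\varphi(hx)$ are states, and purity gives $\varphi(hx)=0$ for all $x$. Taking for $h$ a multiple of $k-\varphi(k)$, we get $\varphi(kx)=\varphi(k)\varphi(x)$ for every $k\in A_\sa$. Thus $\varphi$ is a character.

Conversely, a character $\chi$ is a state by \ref{P.states}. Suppose it is the midpoint of states $\psi$ and $\psi'$. If $h\in A_\sa$ and $\chi(h)=0$, then $\psi(h^2)=0$. So $0\leq\psi((1+th)^2)=1+2t\psi(h)$ for all real $t$, and $\psi(h)=0$. Hence $\psi=\chi$.
\end{Proof}

\newpar
The approach to characters through extreme states is classical \cite{Kadison}. The closest earlier argument is that of Albiac and Kalton \cite{AK}, who characterize real $C(K)$-algebras using the square root series and extreme states, which they obtain from the Hahn--Banach and Krein--Milman theorems. Part (i) of Lemma~\ref{L.squares} and the first estimate in (ii) appear, with essentially these proofs, in the work of Coquand and Spitters \cite{CS}; see also \cite{KV}. The Gelfand duality of \cite{CS} needs neither Choice nor separability, but it produces a locale, which need not have points.

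\section{Gelfand--Naimark Theorems and Functional Calculus}

\subsection{Commutative algebras}

For $x\in A$ and $\varphi\in\sfP(A)$ put $\hat x(\varphi)=\varphi(x)$.

\newpar\label{T.comm}\begin{Theorem}
Let $A$ be a separable commutative \cstar-algebra. Then $\sfP(A)$ is locally compact and metrizable, and compact if $A$ is unital. The map $x\mapsto\hat x$ is an isometric *-isomorphism of $A$ onto $C_0(\sfP(A))$.
\end{Theorem}

\begin{Proof}
Suppose first that $A$ is unital. By Lemma~\ref{L.char} the map is a contractive unital *-homomorphism. It is isometric, since for $a=(x^*x)^2$ we have
\[
|\varphi_a(x)|^4=\varphi_a(a)=\|a\|=\|x\|^4.
\]
Let $D$ be a countable dense unital $\mathbb Q$-subalgebra of $A_\sa$. In the product $\prod_{d\in D}[-\|d\|,\|d\|]$, the unital ring homomorphisms form a closed set. Each of them is Lipschitz, so it extends uniquely to a character of $A$. As characters have norm one, restriction to $D$ is a homeomorphism of $\sfP(A)$ onto this set. Thus $\sfP(A)$ is compact and metrizable. The range of $x\mapsto\hat x$ is closed and separates points, so it is $C(\sfP(A))$ by the Stone--Weierstrass theorem.

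If $A$ is nonunital, identify $\tilde A$ with $C(X)$, where $X=\sfP(\tilde A)$. Then $A=C_0(X\setminus\{\omega\})$, and it remains to identify $\sfP(A)$. Let $Q$ be the set of positive functionals on $A$ of norm at most one. Each $\psi\in Q$ extends to a unique state of $\tilde A$, namely $a+\lambda\mapsto\psi(a)+\lambda$. Indeed, if $a+\lambda\geq0$ on $X$, then $\lambda\geq0$ and the negative part $a_-\in A$ has norm at most $\lambda$, so $\psi(a)\geq-\psi(a_-)\geq-\lambda$. Restriction is therefore an affine homeomorphism of $\sfS(\tilde A)$ onto $Q$, taking $\omega$ to $0$. A nonzero extreme point of $Q$ has norm one, and two elements of $Q$ whose midpoint is a state are both states. So the nonzero extreme points of $Q$ are the pure states of $A$, and $X\setminus\{\omega\}$ is mapped onto $\sfP(A)$.
\end{Proof}

\subsection{Commuting normal elements}

The \emph{joint spectrum} of a tuple $\ba=(a_1,\dots,a_n)$ in a unital \cstar-algebra $A$ is
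\[
\jsigma(\ba)=\Bigl\{\lambda\in\bbC^n: 1\notin\sum_jA(a_j-\lambda_j)\Bigr\}.
\]
We use left ideals, as does the proof in \cite{BF}. For commuting normal elements, the argument below shows that ideals of $\cst(\ba,1)$ give the same set.

\newpar\label{T.calc}\begin{Theorem}
Let $a_1,\dots,a_n$ be commuting normal elements of a unital \cstar-algebra $A$, which need not be separable. Then $\jsigma(\ba)$ is nonempty and compact. Evaluation of *-polynomials at $\ba$ extends to an isometric *-isomorphism $f\mapsto f(\ba)$ of $C(\jsigma(\ba))$ onto $\cst(\ba,1)$, and
\[
\sigma_A(f(\ba))=f(\jsigma(\ba))
\]
for every continuous $f$, in particular for every *-polynomial.
\end{Theorem}

\begin{Proof}
First we recall Rosenblum's proof \cite{Rosenblum} of Fuglede's theorem, to confirm that it uses no Choice. If $a$ is normal and commutes with $b$, then $F(z)=e^{za^*}be^{-za^*}$ is the conjugate of $b$ by the unitary $e^{za^*-\bar za}$. Integrating its power series term by term, we get
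\[
r\|a^*b-ba^*\|=\Bigl\|\frac1{2\pi}\int_0^{2\pi}F(re^{it})e^{-it}\,dt\Bigr\|\leq\|b\|
\]
for all $r>0$. So $a^*$ commutes with $b$.

Hence $B=\cst(\ba,1)$ is commutative. It is separable, since the *-polynomials in $\ba$ over $\mathbb Q+i\mathbb Q$ are dense. By Theorem~\ref{T.comm} we may identify $B$ with $C(X)$, where $X=\sfP(B)$ is compact and nonempty.

Let $c_1,\dots,c_m\in B$. If they have no common zero in $X$, then $\sum_jc_j^*c_j$ is invertible in $B$, so $1\in\sum_jBc_j$. If they have a common zero, then $1\notin\sum_jAc_j$. To see this, note that for $\varepsilon>0$ the function $e=\max(0,1-\varepsilon^{-1}\sum_j|c_j|)$ satisfies $\|e\|=1$ and $\|c_je\|\leq\varepsilon$. Multiplying a relation $1=\sum_jb_jc_j$ on the right by $e$ would give $1\leq\varepsilon\sum_j\|b_j\|$ for every $\varepsilon>0$.

The case $m=1$ shows that $\sigma_A(c)=c(X)$ for all $c\in B$. The case $c_j=a_j-\lambda_j$ shows that $\jsigma(\ba)$ is the range of the continuous map $\varphi\mapsto(\varphi(a_1),\dots,\varphi(a_n))$ on $X$. A character is determined by its values on generators, so this map is injective, hence a homeomorphism onto $\jsigma(\ba)$. It turns $a_j$ into the $j$th coordinate function, and all the assertions follow.
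\end{Proof}

\newpar\label{P.positive}
In particular, a self-adjoint element has real spectrum, and it is positive in our sense if and only if its spectrum lies in $[0,\infty)$. This holds for nonunital $A$ too: if $h\in\tilde A$ and $h^2\in A$, then $\omega(h)^2=0$, so $h\in A$.

\subsection{Representability}

The proof of the next lemma is a form of Kaplansky's argument (cf.\ \cite[II.3.1.3]{BOp}). The theorem then follows by the GNS construction.

\newpar\label{L.pos}\begin{Lemma}
In any \cstar-algebra, every element $x^*x$ is positive.
\end{Lemma}

\begin{Proof}
By \ref{P.positive} we may work in the separable algebra $\cst(x,1)$. Put $a=x^*x$ and $b=xx^*$. The identity $xf(a)x^*=bf(b)$ holds for polynomials, hence for all continuous $f$ on $\bbR$. Let $g(t)=\max(-t,0)$, and write $y=x\,g^{1/2}(a)$ as $h+ik$ with $h,k$ self-adjoint. Then $y^*y=ag(a)=-g(a)^2$ and $yy^*=bg(b)=-g(b)^2$. Since $y^*y+yy^*=2h^2+2k^2$, we get
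\[
g(a)^2+g(b)^2+2h^2+2k^2=0.
\]
Applying the state $\varphi_{g(a)^2}$ gives $g(a)=0$. So $\sigma(a)\subseteq[0,\infty)$.
\end{Proof}

\newpar\label{T.rep}\begin{Theorem}
Let $A$ be a nonzero separable \cstar-algebra.
\begin{enumerate}
\item[(i)] For every $x\in A$, some state takes the value $\|x\|^2$ at $x^*x$.
\item[(ii)] $A$ is isometrically *-isomorphic to a closed *-algebra of operators on a separable Hilbert space.
\item[(iii)] $A$ has a faithful state.
\end{enumerate}
\end{Theorem}

\begin{Proof}
Suppose first that $A$ is unital. For (i), take $\varphi_{x^*x}$.

(ii) Let $(y_n)_{n\geq1}$ be dense in $A$, and put $\psi_n=\varphi_{y_n^*y_n}$. On the space of finitely supported sequences in $A$, the form
\[
\langle\xi,\eta\rangle=\sum_n\psi_n(\eta_n^*\xi_n)
\]
is positive semidefinite by Lemma~\ref{L.pos}. Finite sequences of the $y_m$ are dense for the associated seminorm. Dividing by the null vectors and completing, we obtain a separable Hilbert space $\mathcal H$.

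For $x\in A$, Lemma~\ref{L.squares} gives $k\in A_\sa$ with $\|x\|^2-x^*x=k^2$. Then $\|x\|^2\|\xi\|^2-\|x\xi\|^2=\|k\xi\|^2\geq0$, so left multiplication defines a contractive *-representation $\pi$ on $\mathcal H$. The unit vector $e_n$, with $1$ in place $n$ and $0$ elsewhere, satisfies $\|\pi(y_n)e_n\|=\|y_n\|$. By density $\pi$ is isometric, and so its range is closed.

(iii) Let $\psi=\sum_n2^{-n}\psi_n$. If $\psi(x^*x)=0$, then $\pi(x)e_n=0$ for all $n$. Thus $\|y_n\|=\|\pi(y_n-x)e_n\|\leq\|y_n-x\|$ for all $n$, and $x=0$ by density.

If $A$ is nonunital, apply the above to $\tilde A$ and restrict to $A$. In (i) we may assume $x\neq0$, and then the restriction has norm one. In (iii), normalize the restriction.
\end{Proof}

\newpar
Part (i) is also stated in \cite{BF} for algebras with a well-ordered dense subset, and our proof covers these. In Lemma~\ref{L.main}, index the dense set by an ordinal and put $p_\alpha=\inf_{\beta<\alpha}p_\beta$ at limit stages. Sublinearity and the inequalities $\varphi\pm\delta\leq p_\beta$ pass to these infima, so the lemma and Proposition~\ref{P.pure} hold as before.

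\section{Other Applications}

Here are direct proofs of the two Banach space theorems that \cite{BF} obtains by absoluteness. Both are standard deductions once Lemma~\ref{L.main} is available.

\newpar\begin{Proposition}
Let $E$ be a separable Banach space.
\begin{enumerate}
\item[(i)] If $U,V\subseteq E$ are nonempty, convex and disjoint, and $U$ is open, then some $\varphi\in E^*$ satisfies $\re\varphi(u)<\inf_V\re\varphi$ for all $u\in U$.
\item[(ii)] Every weak*-compact convex $K\subseteq E^*$ is the weak*-closed convex hull of its extreme points.
\end{enumerate}
\end{Proposition}

\begin{Proof}
Passing to real parts, we may assume that the scalars are real.

(i) Fix $x_0\in V-U$. The set $W=U-V+x_0$ is a convex neighbourhood of $0$ that omits $x_0$. Applied to its Minkowski functional, Lemma~\ref{L.main} gives $\varphi\in E^*$ with $\varphi\leq1$ on $W$ and $\varphi(x_0)\geq1$. Hence $\sup_U\varphi\leq\inf_V\varphi$. The supremum is not attained, because $U$ is open and $\varphi\neq0$.

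(ii) For nonempty weak*-compact convex $L$, put $p_L(x)=\max_{\psi\in L}\psi(x)$. Every linear $\varphi\leq p_L$ belongs to $L$. Indeed, for any $y_1,\dots,y_m\in E$, the point $(\varphi(y_j))_j$ lies in the corresponding compact convex image of $L$ in $\bbR^m$; otherwise the nearest point of that image would yield a linear combination $y$ of the $y_j$ with $\varphi(y)>p_L(y)$. So the closed sets $\{\psi\in L:\psi(y)=\varphi(y)\}$ have the finite intersection property, and $\varphi\in L$.

We may assume $K\neq\emptyset$. The closed, convex, symmetric sets $\{x:p_K(\pm x)\leq n\}$ cover $E$. By Baire's theorem one of them is a neighbourhood of $0$, so $p_K\leq C\|\cdot\|$ for some $C$. (No Choice is involved, as the nested balls in Baire's argument can be taken from an enumerated base.) For every $x$, Lemma~\ref{L.main} now gives an extreme point $\varphi$ of $K$ with $\varphi(x)=p_K(x)$. The closed convex hull $L$ of the extreme points thus has $p_L=p_K$, and therefore $L=K$.
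\end{Proof}

\begin{thebibliography}{Nes05}

\bibitem[AK07]{AK} F.~Albiac and N.~J. Kalton, \emph{A characterization of real $C(K)$-spaces}, Amer. Math. Monthly \textbf{114} (2007), 737--743.

\bibitem[BM97]{BM} B.~Banaschewski and C.~J. Mulvey, \emph{A constructive proof of the Stone--Weierstrass theorem}, J. Pure Appl. Algebra \textbf{116} (1997), 25--40.

\bibitem[Bla06]{BOp} B.~Blackadar, \emph{Operator Algebras}, Encyclopaedia of Mathematical Sciences 122, Springer, 2006.

\bibitem[Bla]{BReal} B.~Blackadar, \emph{Real Analysis}, book manuscript (numbering as cited in \cite{BF}).

\bibitem[BF26]{BF} B.~Blackadar and I.~Farah, \emph{Set-theoretic absoluteness for analysts and separable \cstar-algebras without Choice}, arXiv:2602.15812, 2026.

\bibitem[Bon54]{Bonsall} F.~F. Bonsall, \emph{Sublinear functionals and ideals in partially ordered vector spaces}, Proc. London Math. Soc. (3) \textbf{4} (1954), 402--418.

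\bibitem[CS09]{CS} T.~Coquand and B.~Spitters, \emph{Constructive Gelfand duality for \cstar-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009); arXiv:0808.1518.

\bibitem[Kad51]{Kadison} R.~V. Kadison, \emph{A representation theory for commutative topological algebra}, Mem. Amer. Math. Soc. \textbf{7} (1951).

\bibitem[KV53]{KV} J.~L. Kelley and R.~L. Vaught, \emph{The positive cone in Banach algebras}, Trans. Amer. Math. Soc. \textbf{74} (1953), 44--55.

\bibitem[Loe65]{Loeb} P.~A. Loeb, \emph{A new proof of the Tychonoff theorem}, Amer. Math. Monthly \textbf{72} (1965), 711--717.

\bibitem[Nes05]{Nesterov} Yu.~Nesterov, \emph{Lexicographic differentiation of nonsmooth functions}, Math. Program. \textbf{104} (2005), 669--700.

\bibitem[Ros58]{Rosenblum} M.~Rosenblum, \emph{On a theorem of Fuglede and Putnam}, J. London Math. Soc. \textbf{33} (1958), 376--377.

\bibitem[Sim08]{Simons} S.~Simons, \emph{From Hahn--Banach to Monotonicity}, 2nd ed., Lecture Notes in Mathematics 1693, Springer, 2008.

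\end{thebibliography}
\end{document}
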